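# The Friedrichs extension of an elliptic cone operator: a finite-energy proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gil and Mendoza determined the Friedrichs domain of an arbitrary semibounded elliptic cone operator. We give a short proof of their theorem in full generality. We show that an element of the maximal domain lies in the Friedrichs domain exactly when its Mellin transform has no poles in the upper half-plane and has finite energy on the real line. A Gram determinant then shows that finite energy selects half of each Jordan chain.

## 1. The theorem

### Setting

We use the setting of [GM]. Let $M$ be a compact manifold with boundary $Y$, with a positive $b$-density $\mathfrak m$ and a Hermitian vector bundle, which we omit from the notation. Choose a defining function $x$ and a collar $[0,x_1)\times Y$, $x_1\le1$, on which $\mathfrak m=\frac{dx}{x}\otimes\mathfrak m_Y$ and the Hermitian bundle is pulled back from $Y$.

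We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2_b=L^2(M,\mathfrak m)$, and $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for those of $L^2(Y)$. The Sobolev space $H^m_b$, with norm $\|\cdot\|_m$, is defined using $x\partial_x$ and $\partial_y$. Elements of $C_c^\infty$ have compact support in the interior of $M$.

Let $\nu>0$ and let $P\in\operatorname{Diff}^m_b(M)$ be $b$-elliptic. Assume that $A=x^{-\nu}P$, defined on $C_c^\infty$, is symmetric and bounded below in
$$H=x^{-\nu/2}L^2_b,\qquad (u,v)_H=(x^\nu u,v).$$
Any other weight reduces to this one by conjugating with a power of $x$. Let $\mathcal D_{\min}$ and $\mathcal D_F$ be the domains of the closure and of the Friedrichs extension, and put $\mathcal D_{\max}=\{u\in H:Au\in H\}$.

On the collar, $P$ has a Taylor expansion $\sum_k x^kP_k$, where the $P_k$ have coefficients independent of $x$. Write $P_0=p(xD_x)$, with $D_x=-i\partial_x$. A *root* is a point $\sigma\in\mathbb C$ at which $p(\sigma):H^m(Y)\to L^2(Y)$ is not invertible. Let $\Sigma$ be the finite set of roots with $|\Im\sigma|<\nu/2$, and let $\Sigma_0=\Sigma\cap\mathbb R$.

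Fix a real cutoff $\omega(x)$, supported in the collar and equal to $1$ on some interval $[0,x_0]$, and set
$$\hat u(\sigma)=\int_0^\infty x^{-i\sigma}\,\omega(x)u(x,\cdot)\,\frac{dx}{x}.$$
For $u\in\mathcal D_{\max}$ this continues meromorphically to $\Im\sigma>-\nu/2$ (see §3), and we count poles only in that half-plane. For $\sigma\in\Sigma$ put
$$\mathcal D_\sigma=\{u\in\mathcal D_{\max}:\text{ all poles of }\hat u\text{ lie in }\{\sigma,\sigma-i,\sigma-2i,\dots\}\}.$$

Let $s\in\Sigma_0$ and $z=\sigma-s$. A *canonical system* at $s$ consists of meromorphic $H^m(Y)$-valued germs $\psi_1,\dots,\psi_d$, with poles of orders $\mu_1,\dots,\mu_d$, such that

* the leading coefficients $e_j=\lim_{z\to0}z^{\mu_j}\psi_j$ form a basis of $\ker p(s)$;
* the germs $\beta_j=p\psi_j$ are holomorphic, and the $\beta_j(s)$ form a basis of a complement of $\operatorname{ran}p(s)$.

Such systems exist [GS], and those used in [GM] have these properties. The $\mu_j$ are the partial multiplicities, that is, the lengths of the Jordan chains. Fix any canonical system. Let $\mathcal E_{s,1/2}$ be the span of the holomorphic germs and the germs
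$$z^\ell\psi_j,\qquad \mu_j/2\le \ell<\mu_j,\quad 1\le j\le d.$$
Let $\mathcal D_{s,1/2}$ consist of those $u\in\mathcal D_s$ for which the germ of $\hat u$ at $s$ lies in $\mathcal E_{s,1/2}$.

Finally, $p(\sigma)\ge0$ for real $\sigma$ (see §4). For $u$ in $\mathcal D_{\max}$ or in $H^m_b$ we can therefore define the *Mellin energy*
$$J(u)=\frac1{2\pi}\int_{\mathbb R}\langle p(\sigma)\hat u(\sigma),\hat u(\sigma)\rangle\,d\sigma\in[0,\infty].$$

**Theorem.** *The partial multiplicities at every real root are even. For $u\in\mathcal D_{\max}$ the following are equivalent:*

**(a)** $u\in\mathcal D_F$.

**(b)** *$\hat u$ has no poles in $\Im\sigma>0$, and $J(u)<\infty$.*

**(c)** $\displaystyle u\in\sum_{\sigma\in\Sigma,\ \Im\sigma<0}\mathcal D_\sigma+\sum_{s\in\Sigma_0}\mathcal D_{s,1/2}$.

If there are no summands in (c), the sum means $\mathcal D_{\min}$.

### Previous results and what is new

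The evenness and the equivalence (a)⇔(c) are due to Gil and Mendoza [GM, Theorem 8.12], following work of Cheeger, Brüning–Seeley and Lesch (see [L]). Their proof computes the Green pairing by residues and establishes its nondegeneracy at conjugate roots using dual canonical systems. It then classifies the dilation-invariant self-adjoint subspaces at a real root. Finally, it reduces the general operator to one with small $\nu$ and coefficients independent of $x$, by comparing Friedrichs domains.

Krainer [Kr] proved an analogous theorem by a different method for dilation-invariant operators on an infinite cone, allowing abstract operator coefficients. He uses the Green pairing, canonical forms in indefinite inner product spaces, and a normal form for $p$. Krainer and Mendoza [KM] treat second-order wedge operators, under hypotheses that exclude real roots.

What is new here is the proof and, to my knowledge, criterion (b) for systems of arbitrary order. Energy criteria are classical for Sturm–Liouville operators [Ka]. Our proof needs no Green pairing, no dual systems, no dilation-invariant domains, no description of $\mathcal D_{\min}$, and no reduction to a special case.

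After a standard expansion (§3), it has two steps. In §4, both directions of (a)⇔(b) are proved by multiplying Mellin transforms by a scalar rational function, without reference to Jordan chains. In §5, one determinant gives both the evenness and (b)⇔(c).

## 2. Classical tools

We use four facts about $P$ and the Mellin transform. None of them involves symmetry or positivity.

Let $\mathcal L_\sigma$ be the space of finite sums $x^{i\sigma}\sum_\ell c_\ell(y)\log^\ell x$ with $c_\ell\in C^\infty(Y)$. Fix a second cutoff $\chi(x)$, supported in $[0,x_0)$ and equal to $1$ near $0$.

**(F1) Elliptic estimate.** If $u,Pu\in x^\gamma L^2_b$, then $u\in x^\gamma H^m_b$ and
$$\|x^{-\gamma}u\|_m\le C(\|x^{-\gamma}Pu\|+\|x^{-\gamma}u\|).$$
This is the interior estimate summed over unit intervals in $\log x$. Also, $C_c^\infty$ is dense in $H^m_b$. See [M, Ch. 5].

**(F2) Ellipticity with parameter** [AV; M, Ch. 5]. Each $p(\sigma)$ is elliptic, and $p(\sigma)^{-1}:H^k(Y)\to H^{k+m}(Y)$ is meromorphic for every $k$. Each horizontal strip contains finitely many roots. The operator norm of $p(\sigma)^{-1}$ on $L^2(Y)$ stays bounded as $\sigma\to\pm\infty$ along $\mathbb R$.

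**(F3) Contour shift for $P_0$** [Ko; KMR, Ch. 5]. Let $a<b$, with no root on $\Im\sigma=-b$. If $u\in x^aH^m_b$ and $P_0(\omega u)\in x^bL^2_b$, then
$$u-\chi\sum_\sigma w_\sigma\in x^bH^m_b$$
for some $w_\sigma\in\mathcal L_\sigma$ with $P_0w_\sigma=0$. The sum runs over the roots with $-b<\Im\sigma<-a$. (Roots on $\Im\sigma=-a$ are harmless: decrease $a$ slightly, and note that their terms must vanish because $u\in x^aL^2_b$.)

**(F4) Plancherel and Paley–Wiener.** We have
$$\|x^\delta\omega u\|^2=\frac1{2\pi}\int_{\mathbb R}|\hat u(\tau+i\delta)|^2\,d\tau\qquad(u\in x^{-\delta}L^2_b).$$
If $u\in L^2_b$, then $\hat u$ lies in the $L^2(Y)$-valued Hardy space $\mathcal H^2$ of the upper half-plane. The norm of a function in $\mathcal H^2$ is the $L^2$ norm of its boundary values, and this dominates its $L^2$ norm on each line $\Im\sigma=\delta>0$.

## 3. Expansions in the maximal domain

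The following lemma is well known (compare [L] and [GM, §7]). We prove it by the method of Frobenius.

**Lemma 1.** *Every $u\in\mathcal D_{\max}$ can be written as $u=u'+\sum_{\sigma\in\Sigma}u_\sigma$, with all terms in $\mathcal D_{\max}$, where $u'\in x^bH^m_b$ for every $b<\nu/2$, and each $u_\sigma$ is either zero or of the form*
$$u_\sigma=\chi\sum_{0\le j\le\nu}w_{\sigma,j},\qquad w_{\sigma,j}\in\mathcal L_{\sigma-ij},\quad w_{\sigma,0}\ne0,\quad P_0w_{\sigma,0}=0 .$$

*Proof.* For every $\sigma$, the operator $P_0$ maps $\mathcal L_\sigma$ onto itself. Indeed, each element of $\mathcal L_\sigma$ equals $\operatorname{res}_{\zeta=\sigma}x^{i\zeta}h(\zeta)$ for a polynomial $h$ in $(\zeta-\sigma)^{-1}$, and it is the image of $\operatorname{res}_{\zeta=\sigma}x^{i\zeta}p(\zeta)^{-1}h(\zeta)$.

Given $\sigma\in\Sigma$ and $w=w_0\in\mathcal L_\sigma\cap\ker P_0$, we can therefore solve successively
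$$P_0w_j=-\sum_{k=1}^jx^kP_kw_{j-k},\qquad w_j\in\mathcal L_{\sigma-ij}.$$
Put $\tilde w=\chi\sum_{0\le j\le\nu}w_j$, taking $\tilde w=0$ if $w=0$. Up to logarithmic factors, $\tilde w=O(x^{-\Im\sigma})$ and $P\tilde w=O(x^{-\Im\sigma+\lfloor\nu\rfloor+1})$. Hence $\tilde w\in\mathcal D_{\max}$.

Now suppose $u\in\mathcal D_{\max}\cap x^aH^m_b$. Let $-\nu/2\le a<b<\nu/2$ and $b\le a+1$, with no root on $\Im\sigma=-b$. Since $P_0\omega-\omega P\in x\operatorname{Diff}_b^m$, we have $P_0(\omega u)\in x^bL^2_b$. The terms $w_\sigma$ supplied by (F3) satisfy $\tilde w_\sigma-\chi w_\sigma\in x^{a+1}H^m_b$. Therefore
$$u-\sum\tilde w_\sigma\in\mathcal D_{\max}\cap x^bH^m_b .$$

By (F1) we may start at $a=-\nu/2$. Finitely many steps reach a weight $a>\nu/2-1$ such that $-a<\Im\sigma$ for all $\sigma\in\Sigma$. Let $u'$ be the remainder at that point. One more step, with any $b\in(a,\nu/2)$, subtracts nothing and gives $u'\in x^bH_b^m$. ∎

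For $0\ne w\in\mathcal L_\sigma$, the transform $\widehat{\chi w}$ is meromorphic with exactly one pole, at $\sigma$, and decreases rapidly along horizontal lines. So Lemma 1 gives the meromorphic continuation of $\hat u$, and shows that $u_\sigma\in\mathcal D_\sigma$.

Among the $\sigma$ with $u_\sigma\neq0$, any one with largest imaginary part is a pole of $\hat u$. Consequently, **if $\hat u$ has no poles in $\Im\sigma>0$**, then $u_\sigma=0$ whenever $\Im\sigma>0$, and
$$u=v+u^\flat,\qquad v=\chi\sum_{s\in\Sigma_0}w_s,\qquad w_s\in\mathcal L_s\cap\ker P_0,\qquad u^\flat\in x^\delta H^m_b \tag{1}$$
for some $\delta>0$. In this case the real poles of $\hat u$ lie in $\Sigma_0$, and the integral $J(u)$ converges at infinity. Moreover, $p\hat u$ is holomorphic near $\mathbb R$, because $P_0v\in C_c^\infty$.

## 4. The Friedrichs domain and the Mellin energy

Choose $\lambda\ge0$ with $A+\lambda\ge1$, and put
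$$L=P+\lambda x^\nu,\qquad q(u,v)=(Lu,v),\qquad q(u)=q(u,u).$$
On $C_c^\infty$ we have $q(u)=((A+\lambda)u,u)_H\ge\|u\|_H^2$. Let $Q\subset H$ be the completion of $C_c^\infty$ for the inner product $q$. By the definition of the Friedrichs extension,
$$\mathcal D_F=\mathcal D_{\max}\cap Q .$$
By (F1), $H^m_b\subset Q$, with $q(u)=(Lu,u)$ there. Also by (F1), $L$ with domain $H^m_b$ is self-adjoint and nonnegative in $L^2_b$.

The usual test sequence shows that $p(\sigma)\ge0$ for real $\sigma$. Take $e\in C^\infty(Y)$ and $\phi\in C_c^\infty(-2,-1)$ with $\int|\phi|^2=1$, and set
$$v_n=n^{-1/2}\phi(n^{-1}\log x)\,x^{i\sigma}e .$$
On the support of $v_n$ we have $x\le \exp(-n)$, and each derivative $xD_x$ falling on $\phi$ gives a factor $1/n$. Hence $0\le q(v_n)\to\langle p(\sigma)e,e\rangle$. In particular, $p(\sigma)$ is self-adjoint for real $\sigma$, so $p(\sigma)^*=p(\bar\sigma)$ for all $\sigma$.

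For $u\in H^m_b$, Plancherel's theorem gives $J(u)=(P_0\omega u,\omega u)$. Since $P-\omega P_0\omega\in x\operatorname{Diff}^m_b$, it follows that
$$|(Pu,u)-J(u)|\le C\|x^{1/2}u\|_m^2\qquad(u\in H^m_b). \tag{2}$$

Both implications below use the scalar multipliers
$$r_\varepsilon(\sigma)=\frac{\Pi(\sigma)}{\Pi(\sigma+i\varepsilon)},\qquad \Pi(\sigma)=\prod_{s\in\Sigma_0}(\sigma-s)^N,\qquad \varepsilon>0,$$
where $N$ is a large integer. On $\Im\sigma\ge0$ they are holomorphic, satisfy $|r_\varepsilon|\le1$, and vanish only on $\Sigma_0$. Off $\Sigma_0$ they tend to $1$ as $\varepsilon\to0$.

### Proof of (b)⇒(a)

Write $u=v+u^\flat$ as in (1). Then $u^\flat\in Q$ and $J(u^\flat)<\infty$. Since $J^{1/2}$ satisfies the triangle inequality, $J(v)<\infty$. We must show that $v\in Q$.

Take $N$ so large that $\Pi(xD_x)v$ vanishes near $x=0$. Let $v_\varepsilon$ solve the ordinary differential equation
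$$\Pi(xD_x+i\varepsilon)v_\varepsilon=\Pi(xD_x)v,\qquad v_\varepsilon=0\ \text{ for }x\ge x_0 .$$
Near $x=0$, the solution is a finite sum of terms $x^{is+\varepsilon}c(y)\log^\ell x$, with $s\in\Sigma_0$ and $c$ smooth. Thus $v_\varepsilon\in H^m_b$. Taking Mellin transforms gives $\hat v_\varepsilon=r_\varepsilon\hat v$, and so
$$J(v_\varepsilon)\le J(v).$$

For every $\delta>0$, Plancherel's theorem and dominated convergence on the line $\Im\sigma=\delta$ give $\|x^\delta(v_\varepsilon-v)\|_m\to0$. In particular $v_\varepsilon\to v$ in $H$, and by (2),
$$q(v_\varepsilon)\le J(v)+C\|x^{1/2}v_\varepsilon\|_m^2+\lambda\|v_\varepsilon\|_H^2$$
stays bounded as $\varepsilon\to0$. A subsequence therefore converges weakly in $Q$, and its limit must be $v$. ∎

### An a priori estimate

Now take $N$ at least as large as the orders of the real poles of $p^{-1}$, and write $r=r_1$.

**Lemma 2.** *For all $u\in H^m_b$,*
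$$\|r\hat u\|^2_{\mathcal H^2}\le C\,J(u),\qquad J(u)\le C\big(q(u)+\|Lu\|^2\big).$$

*Proof.* By (F2) and the choice of $N$, the function $|r(\sigma)|^2\|p(\sigma)^{-1}\|$ is bounded on $\mathbb R\setminus\Sigma_0$. As $p(\sigma)\ge0$, this means that $|r(\sigma)|^2|e|^2\le C\langle p(\sigma)e,e\rangle$ for $e\in H^m(Y)$. Integrating gives the first inequality.

On the line $\Im\sigma=1/4$, the function $|r|$ is bounded below. So (F4) yields the Hardy inequality
$$\|x^{1/4}\omega u\|^2\le C\|r\hat u\|_{\mathcal H^2}^2\le C\,J(u). \tag{3}$$
On the other hand, (2) and (F1) give
$$J(u)\le q(u)+C\|Lu\|^2+C\|x^{1/2}u\|^2. \tag{4}$$

For each $\eta>0$ there is a constant $C_\eta$ such that $x\le\eta\,x^{1/2}\omega^2+C_\eta x^\nu$ on $M$. By (3),
$$\|x^{1/2}u\|^2\le C\eta\,J(u)+C_\eta\, q(u).$$
Insert this in (4) and take $\eta$ small. Since $J(u)$ is finite, the term containing $J(u)$ on the right can be absorbed. ∎

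### Proof of (a)⇒(b)

Let $u\in\mathcal D_F$. Put $g=(A+\lambda)u\in H$, so that $Lu=x^\nu g\in L^2_b$. We use the standard resolvent regularization
$$u_\varepsilon=(L+\varepsilon)^{-1}x^\nu g\in H^m_b,\qquad\varepsilon>0.$$
Since $L\ge0$, we have $\|Lu_\varepsilon\|\le\|x^\nu g\|$. Also,
$$q(u_\varepsilon)\le((L+\varepsilon)u_\varepsilon,u_\varepsilon)=(g,u_\varepsilon)_H\le\|g\|_H\,q(u_\varepsilon)^{1/2},$$
so $u_\varepsilon$ is bounded in $Q$, and hence in $H$. For $\varphi\in C_c^\infty$,
$$q(u-u_\varepsilon,\varphi)=\varepsilon\,(u_\varepsilon,\varphi)\to0\qquad(\varepsilon\to0).$$
Therefore $u_\varepsilon\to u$ weakly in $Q$ and in $H$.

By Lemma 2, $J(u_\varepsilon)\le B$ for a constant $B$, and $r\hat u_\varepsilon$ is bounded in $\mathcal H^2$. Pass to a subsequence along which $r\hat u_\varepsilon$ converges weakly to some $F\in\mathcal H^2$.

For $\Im\sigma>\nu/2$, evaluation at $\sigma$ is bounded on $\mathcal H^2$, and $w\mapsto\hat w(\sigma)$ is bounded on $H$. So $F=r\hat u$ there, and by analytic continuation throughout $\Im\sigma>0$. As $r$ has no zeros in that half-plane, $\hat u$ has no poles in it.

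Let $I\subset\mathbb R\setminus\Sigma_0$ be compact, and let $J_I$ denote the energy integral over $I$. By (1), $\hat u$ is holomorphic near $I$, so $F$ has boundary values $r\hat u$ on $I$. Since $1/r$ is bounded on $I$, we have $\hat u_\varepsilon\to\hat u$ weakly in $L^2(I;L^2(Y))$. The Cauchy–Schwarz inequality for the nonnegative form $J_I$ gives
$$J_I(u)=\lim\frac1{2\pi}\int_I\langle p\hat u,\hat u_\varepsilon\rangle\,d\sigma\le J_I(u)^{1/2}B^{1/2}.$$
As $J_I(u)$ is finite, $J_I(u)\le B$. This holds for every such $I$, so $J(u)\le B$. ∎

## 5. Finite energy selects half of each chain

**Lemma 3.** *Let $s\in\Sigma_0$. The numbers $\mu_j$ are even. Let $h$ be a meromorphic $H^m(Y)$-valued germ at $s$ such that $ph$ is holomorphic. Then $\langle ph,h\rangle$ is integrable on a real neighbourhood of $s$ if and only if $h\in\mathcal E_{s,1/2}$.*

*Proof.* For small real $z=\sigma-s\ne0$, consider the nonnegative Gram matrix
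$$G_{jk}=\langle p\psi_j,\psi_k\rangle=\langle\beta_j,\psi_k\rangle=\langle\psi_j,\beta_k\rangle .$$
The last two expressions show that $G_{jk}$ is both $O(|z|^{-\mu_k})$ and $O(|z|^{-\mu_j})$. So the nonnegative matrix $\widetilde G_{jk}=|z|^{(\mu_j+\mu_k)/2}G_{jk}$ is bounded. Its determinant satisfies
$$\det\widetilde G=\big|\det\big(z^{\mu_k}G_{jk}\big)\big|\longrightarrow\big|\det\big(\langle\beta_j(s),e_k\rangle\big)\big|\qquad(z\to0).$$
This limit is nonzero, because the $e_k$ form a basis of $\ker p(s)$ and the $\beta_j(s)$ form a basis of a complement of $\operatorname{ran}p(s)=(\ker p(s))^\perp$.

The eigenvalues of $\widetilde G$ are thus bounded above and bounded away from zero. In other words,
$$\Big\langle p\sum_ja_j\psi_j,\sum_ja_j\psi_j\Big\rangle\asymp\sum_j|a_j|^2\,|z|^{-\mu_j}, \tag{5}$$
uniformly in $a\in\mathbb C^d$ and small real $z\neq0$.

In particular, $G_{jj}$ is positive on both sides of $z=0$, and $z^{\mu_j}G_{jj}$ has a nonzero limit. Hence $\mu_j$ is even.

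Next, the map $(f,k)\mapsto\sum_jf_j\beta_j(\sigma)+p(\sigma)k$ from $\mathbb C^d\oplus\big(H^m(Y)\cap(\ker p(s))^\perp\big)$ to $L^2(Y)$ is invertible at $\sigma=s$. It therefore has a holomorphic inverse near $s$. Apply this inverse to $ph$. Since $p(\sigma)$ is injective for $\sigma\ne s$ near $s$, we obtain
$$h=\sum_jf_j\psi_j+k$$
with $f_j$ and $k$ holomorphic.

Because $\langle p\,\cdot,\cdot\rangle^{1/2}$ is a seminorm, the term $k$ does not affect integrability. By (5), $\langle ph,h\rangle$ is integrable if and only if each $|f_j|^2|z|^{-\mu_j}$ is integrable, that is, if and only if each $f_j$ vanishes to order at least $\mu_j/2$. The germs having a representation of this kind are exactly the elements of $\mathcal E_{s,1/2}$. ∎

### Proof of (b)⇔(c)

By Lemma 3 and the observations following (1), condition (b) is equivalent to the following linear condition:

> **(b′)** $\hat u$ has no poles in $\Im\sigma>0$, and its germ at each $s\in\Sigma_0$ lies in $\mathcal E_{s,1/2}$.

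The elements of each summand in (c) satisfy (b′) by definition.

Conversely, assume (b′) and decompose $u$ as in Lemma 1. Then $u_\sigma=0$ for $\Im\sigma>0$, and $u_\sigma\in\mathcal D_\sigma$ for $\Im\sigma<0$. For $s\in\Sigma_0$, the difference $\hat u-\hat u_s$ is holomorphic at $s$, so $u_s\in\mathcal D_{s,1/2}$. The transform of $u'$ has no poles, so $u'$ belongs to every summand. This proves the equivalence whenever there is at least one summand.

If there are no summands, then $\Sigma=\varnothing$, since $p(\sigma)^*=p(\bar\sigma)$. Lemma 1 then gives $\mathcal D_{\max}\subset H^m_b\subset Q$, so $\mathcal D_F=\mathcal D_{\max}$. Taking adjoints gives $\mathcal D_F=\mathcal D_{\min}$. Thus (a), (b) and (c) all hold for every $u\in\mathcal D_{\max}$. This completes the proof of the theorem. ∎

**Remark.** Ordinary cutoff functions cannot replace the multipliers $r_\varepsilon$ in the proof of (b)⇒(a). On a one-dimensional end, put $t=-\log x$ and take
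$$P=T^*T,\qquad T=\begin{pmatrix}\partial_t^2&0\\-\partial_t&1-\partial_t^2\end{pmatrix},\qquad w=\begin{pmatrix}t\\1\end{pmatrix}.$$
Then $Tw=0$, so $\chi w$ satisfies (b). Let $\theta(t)$ be any real cutoff that equals $1$ for $t\le R$, where $R\ge2$, and vanishes for large $t$. The second component of $T(\theta w)$ is $-(t\theta'+\theta'')$. Its squared norm is $\int(t^2-1)\theta'^2\,dt\ge 3R/4$, so the energy of the cutoff approximations diverges as $R\to\infty$. The multipliers $r_\varepsilon$ work because they commute with $p$.

## References

[AV] M. S. Agranovich and M. I. Vishik, *Elliptic problems with a parameter and parabolic problems of general type*, Russian Math. Surveys 19 (1964), no. 3, 53–157.

[GM] J. B. Gil and G. A. Mendoza, *Adjoints of elliptic cone operators*, Amer. J. Math. 125 (2003), 357–408; arXiv:math/0108095.

[GS] I. C. Gohberg and E. I. Sigal, *An operator generalization of the logarithmic residue theorem and Rouché's theorem*, Math. USSR Sbornik 13 (1971), 603–625.

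[Ka] H. Kalf, *A characterization of the Friedrichs extension of Sturm–Liouville operators*, J. London Math. Soc. (2) 17 (1978), 511–521.

[KM] T. Krainer and G. A. Mendoza, *The Friedrichs extension for elliptic wedge operators of second order*, arXiv:1509.01842.

[KMR] V. A. Kozlov, V. G. Maz'ya and J. Rossmann, *Elliptic Boundary Value Problems in Domains with Point Singularities*, Amer. Math. Soc., 1997.

[Ko] V. A. Kondrat'ev, *Boundary problems for elliptic equations in domains with conical or angular points*, Trans. Moscow Math. Soc. 16 (1967), 227–313.

[Kr] T. Krainer, *Extensions of symmetric operators that are invariant under scaling and applications to indicial operators*, arXiv:2107.01239.

[L] M. Lesch, *Operators of Fuchs Type, Conical Singularities, and Asymptotic Methods*, Teubner, 1997.

[M] R. B. Melrose, *The Atiyah–Patodi–Singer Index Theorem*, A K Peters, 1993.
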